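\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\di}{\partial}
\newcommand{\Ls}{L_\star}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Sharp bounds on the energy spectrum and instability of a moving Lorentz-violating cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If Lorentz invariance fails at a length $\Ls$, the resonant frequencies of a cavity depend on its speed $v$ relative to a preferred frame. Kelly and Seahra computed this dependence for a higher-derivative scalar field as $v\to0$ and $v\to1$, and conjectured that the cavity is unstable whenever its walls outrun one of its Fourier modes. We derive an exact quantization condition for their model. For the dispersion relation $k+\Ls^2k^3$, we prove that the fractional shift of every frequency $\omega^{(0)}$ lies between $1$ and $1+6v^2+v^4$ times $\gamma^4(\omega^{(0)}\Ls)^2$, at every speed and cavity length. Both constants are optimal. We disprove the conjecture for longitudinal modes with an infinite family of stable supersonic cavities. We then prove it for all sufficiently large cavity lengths $L$, for any dispersion relation in the model and all but finitely many speeds. The largest growth rate is of order $\ln L/L$, and for $k-\Ls^2k^3$ we determine it up to $\mathcal O(1/L)$. When transverse modes are included, the conjecture holds outside a discrete set of lengths.
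\end{abstract}

\maketitle

\section{Introduction}

Whether Lorentz invariance survives at arbitrarily short distances is an experimental question, and several candidate theories of quantum gravity suggest that it may not (see \cite{Mattingly,Liberati} for reviews). At accessible energies, a violation can be described by operators that single out a preferred frame. Those with extra spatial derivatives deform the dispersion relation at some length $\Ls$.

Resonant cavities are among the most precise laboratory probes of such operators. Their frequency shifts are known to first order in the Lorentz-violating coefficients \cite{KM,Mewes}, and recent work has treated cavity spectra and Casimir energies for operators with two derivatives \cite{Cruz}. Kelly and Seahra \cite{KS} studied a higher-derivative scalar field between walls moving at an arbitrary speed $v$. They called the cavity \emph{subsonic} if all of its Fourier modes have phase speed greater than $v$. In that case they found the frequencies to order $v^2$, their leading behaviour as $v\to1$, and numerical values in between. If some mode is slower than the walls, the cavity is \emph{supersonic} and its energy is unbounded below, as anticipated in \cite{KL}. On the basis of simulations they conjectured that it is then unstable. We know of no later work that sharpens these results or decides the conjecture.

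Equations of the same type describe moving beams and pipes conveying fluid, and we borrow several ideas from that literature. An odd number of negative-stiffness modes forces instability by the Thomson--Tait--Chetaev theorem, while an even number can be stabilized gyroscopically \cite{KB,BJK,WM}. Frequencies can be approximated by requiring the phase to close after a round trip \cite{KP}. Long systems can be analysed by keeping the dominant exponentials in the boundary determinant \cite{Kul}, and long pipes can be unstable even though all of their local waves are neutral \cite{KulShi,DdL}. Amplification by trapped negative-energy waves is also the mechanism of the black hole laser \cite{CJ,CP}. These results do not bound the levels of the present model, and the index theorems do not decide its stability when the number of slow modes is even.

In this work, we replace the limiting formulae of \cite{KS} by optimal bounds valid at all speeds, and we resolve the conjecture. Section~\ref{sec:classical} sets up the model, and section~\ref{sec:exact} derives the quantization condition. In section~\ref{sec:sub}, we bound each subsonic level from both sides. In section~\ref{sec:super}, we give counterexamples to the conjecture, prove it for long cavities, and find the growth rate. Section~\ref{sec:exp} revises the boost needed for a large effect, and section~\ref{sec:disc} discusses what remains open. The longer proofs are in the appendices.

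\section{Classical formalism}\label{sec:classical}

We use the Galilean coordinates of \cite{KS}, in which the walls sit at $x=0$ and $x=L$. The proper length is $L_0=\gamma L$, where $\gamma=(1-v^2)^{-1/2}$ and $0<v<1$. With $p=-i\di_x$, the longitudinal modes obey
\begin{equation}\label{eq:wave}
(\di_t+v\di_x)^2\phi+F(p)^2\phi=0,\qquad \di_x^{2j}\phi\big|_{x=0,L}=0,\quad j=0,\dots,d-1 .
\end{equation}
Here $F$ is a real odd polynomial of degree $d\ge3$ with $F'(0)=1$.\footnote{Ref.~\cite{KS} writes $j=0,\dots,M$, where $d=2M-1$. This agrees with (\ref{eq:wave}) for $d=3$. An equation of order $2d$ needs $d$ conditions at each wall, and the Fourier modes of \cite{KS} satisfy all of those in (\ref{eq:wave}).} The two examples worked out in \cite{KS} are
\begin{equation}
F_\pm(k)=k\pm\Ls^2k^3 .
\end{equation}
We set $\Ls=1$ in all derivations.

Let $e_n=\sqrt{2/L}\,\sin k_nx$ with $k_n=n\pi/L$. The operator $K=F(p)^2-v^2p^2$ is diagonal in this basis:
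\begin{equation}
Ke_n=\kappa(k_n)e_n,\qquad \kappa(k)=F(k)^2-v^2k^2 .
\end{equation}
Mode $n$ is \emph{fast} if $\kappa(k_n)>0$ and \emph{slow} if $\kappa(k_n)<0$. Writing $A[u]$ for the quadratic form of an operator $A$, the conserved energy is $H[\phi]=\frac12(\|\dot\phi\|^2+K[\phi])$.

We call $w$ an \emph{eigenfrequency} if (\ref{eq:wave}) has a nonzero solution $e^{-iwt}\Phi(x)$, that is, if
\begin{equation}
Q(w)\Phi=0,\qquad Q(w)=K+2vwp-w^2 .
\end{equation}
For real $w$, the operator $Q(w)$ is self-adjoint and bounded below, with discrete spectrum and quadratic form
\begin{equation}\label{eq:form}
Q(w)[u]=\|F(p)u\|^2-\|(w-vp)u\|^2 .
\end{equation}
For non-real $w$ and $\|\Phi\|=1$, the relation $\langle\Phi,Q(w)\Phi\rangle=0$ is a real quadratic equation with roots $w$ and $w^*$. Hence
\begin{equation}\label{eq:disc}
|w|^2=-K[\Phi]\le-\min_{k\ge0}\kappa(k).
\end{equation}

In a subsonic cavity $K>0$, so all eigenfrequencies are real. Moreover $Q(w)/w=K/w+2vp-w$ decreases strictly for $w>0$. Its $n$th eigenvalue is positive for small $w$ and negative for large $w$, so it vanishes at exactly one point $w_n$. This lists the positive eigenfrequencies with multiplicity, and the min--max principle shows that $w_n$ is continuous in $(v,L)$. The quantum Hamiltonian of a comoving observer is $\sum_n\omega_n(\hat{\mathcal N}_n+\frac12)$, where $\omega_n=\gamma w_n$ \cite{KS}. Without Lorentz violation, $\omega_n$ equals $\omega_n^{(0)}=n\pi/L_0$.

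\section{Exact quantization condition}\label{sec:exact}

Let $z_1,\dots,z_{2d}$ be the roots of
\begin{equation}
q(k)=F(k)^2-(w-vk)^2=\kappa(k)+2vwk-w^2 .
\end{equation}
For $w\ne0$, no two roots sum to zero, because $q(k)-q(-k)=4vwk$ and $q(0)\neq0$. For a set $I$ of $d$ roots, define
\begin{equation}
z_I=\sum_{i\in I}z_i,\qquad \Pi_I=\prod_{i\in I,\;j\notin I}(z_i^2-z_j^2).
\end{equation}

Imposing the boundary conditions on a combination of the $e^{iz_jx}$ gives a determinant with rows $(z_j^{2r})_j$ and $(z_j^{2r}e^{iz_jL})_j$, for $r=0,\dots,d-1$. Divide it by $\prod_{i<j}(z_j-z_i)$ and call the result $\Delta$. This amounts to replacing the exponentials by their divided differences in $z$, which form a basis of solutions even when roots coincide. Thus $\Delta$ is a symmetric entire function of the roots. It is therefore entire in $w$, and its zeros are exactly the eigenfrequencies.

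Now expand along the last $d$ rows. Each minor is a Vandermonde determinant in the $z_j^2$, up to an exponential factor. Cancelling the factors $z_j-z_i$ gives
\begin{equation}\label{eq:exact}
\Delta(w)=\prod_{i<j}(z_i+z_j)\;\sum_{|I|=d}\frac{e^{iLz_I}}{\Pi_I},
\end{equation}
understood by continuity at multiple roots. The quantization condition is $\Delta(w)=0$.

If $\Imm w>0$, no root is real. Letting $w\to i\infty$ shows that $d$ roots lie above the real axis and $d$ below. Call these sets $\cU$ and $\cD$. The term $I=\cD$ of (\ref{eq:exact}) is symmetric within each set, and the two sets never meet, so this term is analytic and nonzero for $\Imm w>0$. Dividing by it, we find that the growing modes are the zeros of the analytic function
\begin{equation}\label{eq:h}
h(w)=1+\sum_{I\ne\cD}r_I\,e^{iL\theta_I},\qquad r_I=\frac{\Pi_\cD}{\Pi_I},\qquad \theta_I=z_I-z_\cD .
\end{equation}

\section{Resonant frequencies of subsonic cavities}\label{sec:sub}

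\subsection{General bounds}

\begin{theorem}\label{thm:general}
If the coefficients of $F$ are non-negative, then for all $n$, $v$ and $L$,
\begin{equation}\label{eq:general}
F(k_n)-v^2k_n<w_n\le F(k_n)+vk_n .
\end{equation}
\end{theorem}

\begin{proof}
For $w=F(k_n)+vk_n$, the form (\ref{eq:form}) is non-positive on the span of $e_1,\dots,e_n$. This gives the upper bound.

The function $P(s)=F(\sqrt s)^2$ is convex, so it lies above its tangent at $k_n^2$. With $c^2=P'(k_n^2)$, it follows that
\[
Q(w)\ge(c^2-v^2)(p^2-k_n^2)+2vwp+\kappa(k_n)-w^2 .
\]
Multiplying the wavefunction by a phase removes the term linear in $p$. The $n$th Dirichlet eigenvalue of the right side is therefore $\kappa(k_n)-w^2c^2/(c^2-v^2)$. By min--max, this is non-positive at $w=w_n$, so $w_n^2\ge\kappa(k_n)(1-v^2/c^2)$. Convexity also gives $c\ge u$, where $u=F(k_n)/k_n>1$. Hence $w_n\ge k_n(u-v^2/u)>k_n(u-v^2)$.
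\end{proof}

Since $k_n=\gamma\omega_n^{(0)}$, this proves the high-velocity law $\omega_n\sim\gamma F(\gamma\omega_n^{(0)})$ of \cite{KS}, with an explicit error.

\subsection{Optimal bounds for cubic dispersion}

Take $F=F_+$, and define $C_n$ by
\begin{equation}\label{eq:Cdef}
\omega_n=\omega_n^{(0)}\left[1+C_n\,\gamma^4\big(\omega_n^{(0)}\Ls\big)^2\right].
\end{equation}
Equivalently, $w_n=(1-v^2)k_n+C_nk_n^3$. For $w>0$, the real roots of $q$ are $\alpha$ and $-\beta$, where
\begin{equation}
w=(1+v)\alpha+\alpha^3=(1-v)\beta+\beta^3,\qquad 0<\alpha<\beta .
\end{equation}
Let $W_n$ be the phase-closure frequency, at which $L(\alpha+\beta)=2\pi n$, and let $W_0=0$. Substituting $\alpha=k_n(1-\theta)$ and $\beta=k_n(1+\theta)$ gives
\begin{equation}\label{eq:W}
W_n=(1-v^2)k_n+(1+3v\theta+3\theta^2+v\theta^3)k_n^3,\qquad \theta+k_n^2(3\theta+\theta^3)=v .
\end{equation}
In particular $0<\theta<v$.

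\begin{theorem}\label{thm:sharp}
Let $F=F_+$. For all $n\ge1$, $0<v<1$ and $L_0>0$, we have $W_{n-1}<w_n<W_n$ and
\begin{equation}\label{eq:sharp}
1<C_n<1+6v^2+v^4 .
\end{equation}
Both constants are optimal for each $n$ and $v$. Indeed $C_n\to1$ as $L_0\to0$, while as $L_0\to\infty$,
\begin{equation}\label{eq:expansion}
C_n=1+6v^2+v^4-4v\gamma^2\left[(1+v)^{5/2}-(1-v)^{5/2}\right]\frac{\Ls}{L_0}+\mathcal O\!\left(\frac{\Ls^2}{L_0^2}\right).
\end{equation}
\end{theorem}

The proof is in appendix~\ref{app:sub}. Its key step is that $W_j$ is never an eigenfrequency, so the exact levels cannot cross the phase-closure levels as the parameters vary.

The leading term of (\ref{eq:expansion}) is the shift obtained by treating the two travelling waves to first order in $\Ls^2$. At small $v$ it gives $\gamma^4C_n\approx1+8v^2$, in agreement with \cite{KS}. The theorem shows that this first-order value is a strict upper bound, even when the shift is large, and that it is never too high by more than a factor of $8$. The second term comes from evanescent layers at the walls.

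\section{Classical stability of supersonic cavities}\label{sec:super}

\subsection{An odd number of slow modes}

The following is the Thomson--Tait--Chetaev theorem \cite{KB} in our setting. We include a proof for completeness.

\begin{lemma}\label{lem:odd}
If no $\kappa(k_n)$ vanishes and the number of slow modes is odd, there is an eigenfrequency $i\lambda$ with $\lambda>0$.
\end{lemma}

\begin{proof}
Since $\sum_n k_n/|\kappa(k_n)|<\infty$, the Fredholm determinant $f(\lambda,s)=\det[1+(\lambda^2+2sv\lambda\di_x)K^{-1}]$ exists. It is real and continuous, and $f(0,1)=1$. Choose $\lambda$ so large that $K+\lambda^2>0$. Then $f(\lambda,s)\ne0$ for $0\le s\le1$, because $\di_x$ is antisymmetric. Also $f(\lambda,0)=\prod_n[1+\lambda^2/\kappa(k_n)]<0$. Thus $f(\cdot,1)$ changes sign.
\end{proof}

This is enough to treat the full $(3+1)$-dimensional slab.

\begin{corollary}\label{cor:slab}
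Fix $F$ and $v$. Outside a set of lengths that is finite in every bounded interval, every supersonic cavity has growing modes for an interval of transverse wavenumbers $k_\perp$.
\end{corollary}

\begin{proof}
With $s=k_\perp^2$, the eigenvalues of $K$ become $\kappa_n(s)=P(k_n^2+s)-v^2k_n^2$. These are positive for all $s\ge0$ once $k_n$ exceeds a fixed constant, so only finitely many $n$ matter when $L$ is bounded. For $n\ne m$, the resultant of $\kappa_n$ and $\kappa_m$ is a polynomial in $L^{-2}$. It is not identically zero, because the roots of $\kappa_n$ are $-k_n^2[1+o(1)]$ as $L\to0$. Exclude the lengths at which one of the relevant resultants vanishes.

Let $s_*>0$ be the supremum of the $s$ for which some $\kappa_n(s)$ is negative. Only one $\kappa_n$ vanishes at $s_*$, and the others are positive there. Just below $s_*$ there is therefore exactly one slow mode, and Lemma~\ref{lem:odd} applies.
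\end{proof}

We now return to the longitudinal problem, for which the conjecture was made.

\subsection{Stable supersonic cavities}

\begin{theorem}\label{thm:stable}
Let $F=F_-$, let $m\ge3$ be odd, and suppose that
\begin{equation}
L=\frac{\pi}{2}\sqrt{m^2+1}\;\Ls,\qquad v_m<v\le1.04\,v_m,\qquad v_m=\frac{2m}{m^2+1}.
\end{equation}
Then the cavity has exactly two slow modes. Nevertheless, every smooth solution of (\ref{eq:wave}) is bounded in time, and all eigenfrequencies are real.
\end{theorem}

For example, $L=\pi\sqrt{5/2}\,\Ls$ and $v=0.62$ is a counterexample to the conjecture. Although $H$ is indefinite, the conserved quantity $H[\dot\phi]-w^2H[\phi]$ is positive definite for a suitable constant $w$. Lyapunov functions of this kind are familiar for gyroscopic systems \cite{Walker}. We verify the positivity in appendix~\ref{app:stable}.

\subsection{Long cavities}

Let $\Gamma$ be the largest imaginary part of an eigenfrequency. Call $v$ \emph{regular} if the nonzero complex roots of $\kappa$ are simple. This fails only if $\pm v$ is a critical value of the polynomial $F(k)/k$, so all but finitely many speeds are regular. For $F_-$, every $v\in(0,1)$ is regular.

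\begin{theorem}\label{thm:long}
Let $v$ be regular, and suppose that $|F(k)|<vk$ for some $k>0$. Put $\ell=L/\Ls$. There are positive constants $c_1,c_2,c_3,\ell_c$, depending only on $F$ and $v$, such that for \emph{every} $\ell\ge\ell_c$,
\begin{equation}\label{eq:rate}
c_1\frac{\ln\ell}{L}\le\Gamma\le c_2\frac{\ln\ell}{L},
\end{equation}
and there are at least $c_3\ell$ distinct eigenfrequencies with $\Imm w>0$. For $F=F_-$, the growth rate per unit proper time is
\begin{equation}\label{eq:sharprate}
\gamma\Gamma=\frac{\ln\cM+\mathcal O(1)}{L_0},\qquad
\cM=\ell+\frac{\ell^2}{\ln^2\ell}\left|\sin\big(\ell\sqrt{1-v}\big)\sin\big(\ell\sqrt{1+v}\big)\right| ,
\end{equation}
as $\ell\to\infty$ at fixed $v$.
\end{theorem}

The proof is in appendix~\ref{app:long}. If $|F(k)|<vk$ never holds at a regular speed, every cavity is subsonic. So at each regular speed, either all cavities are stable or all long cavities are unstable, whatever the parity of the number of slow modes. Theorem~\ref{thm:stable} shows that $\ell_c$ cannot be chosen independently of $v$.

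The logarithm has a simple origin. At $w=0$, the waves $e^{\pm ikx}$ at an edge of the slow band have the same group velocity, so a wall cannot reflect one into the other. The reflection amplitudes then diverge as $w\to0$, and a round trip amplifies a wave by a power of $\ell$. By (\ref{eq:sharprate}), the ratio $\gamma\Gamma L_0/\ln\ell$ has lower limit $1$ and upper limit $2$, for every $v$.

\section{Implications for cavity experiments}\label{sec:exp}

For $F_+$, Ref.~\cite{KS} estimated that order-one frequency shifts require $\gamma\omega^{(0)}\Ls\gtrsim1$. Theorem~\ref{thm:sharp} shows that they set in much earlier. The fractional shift exceeds $1$ whenever $\gamma^2\omega^{(0)}\Ls\ge1$, and it is below $1$ whenever $\gamma^2\omega^{(0)}\Ls\le8^{-1/2}$.

Take $\omega^{(0)}=1\,$eV and $\Ls^{-1}=10^{10}\,$GeV, the scale that \cite{KS} inferred from gamma-ray bursts \cite{Vasileiou}. The frequency then doubles at a Lorentz factor between $1.8\times10^9$ and $3.2\times10^9$, compared with the earlier estimate of $10^{19}$. This is still far beyond laboratory reach.

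For $F_-$, the instability of a long cavity develops in less than a light-crossing time. However, it involves wavelengths of order $\Ls$ and walls that reflect them perfectly. We regard it as a property of the model and draw no experimental bound from it.

\section{Discussion}\label{sec:disc}

For the subsonic example of \cite{KS}, one pair of optimal inequalities now covers every level, speed and length. For supersonic cavities, negative energy alone does not imply instability. It does so once the cavity is long enough, or, apart from isolated lengths, once transverse modes are allowed.

Several questions remain. We have proved the optimal constants in (\ref{eq:sharp}) and (\ref{eq:sharprate}) only for cubic $F$. The threshold $\ell_c$ is not explicit, and we have not classified the stable cavities below it or treated the finitely many irregular speeds. The wall correction in (\ref{eq:expansion}) and the logarithm in (\ref{eq:rate}) rely on the boundary conditions in (\ref{eq:wave}). It would be useful to know how they change for partially transmitting walls and for the electromagnetic field.

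\appendix

\section{Proof of the subsonic bounds}\label{app:sub}

Throughout this appendix, $F=k+k^3$.

\begin{lemma}\label{lem:nocross}
No $W_j$ with $j\ge1$ is an eigenfrequency.
\end{lemma}

\begin{proof}
Put $w=W_j$, and define
\begin{gather*}
S=\alpha^2+\beta^2,\qquad \rho=2+S,\qquad \lambda=1-v^2+2S+S^2-\alpha^2\beta^2,\\
N(k)=(k+\alpha)(k-\beta),\qquad E(k)=(k^2-\alpha^2)(k^2-\beta^2).
\end{gather*}
The polynomial $q-(k^2+\rho)E$ is quadratic with leading coefficient $\lambda$, and it vanishes at $\alpha$ and $-\beta$. Therefore
\[
q=(k-\alpha)(k+\beta)R,\qquad R=(k^2+\rho)N+\lambda .
\]
The only real roots of $q$ are $\alpha$ and $-\beta$, and they are simple, so $R>0$ on the real line. With $B=2(1+S)(2+S)+\alpha^2\beta^2$, we have $E=(k^2+\rho)(k^2-\rho-S)+B$. Hence
\begin{equation}\label{eq:division}
\frac{EN}{R}=k^2-\rho-S+\frac{G}{R},\qquad G=BN-\lambda(k^2-\rho-S).
\end{equation}

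We claim that $G>0$ on the real line. Since $2N-(k^2-S)=(k+\alpha-\beta)^2\ge0$,
\[
2G\ge(B-2\lambda)k^2+4(1+S)\lambda-BS .
\]
Here $B>2(1+S)^2>2\lambda$. Also $\alpha\beta\le S/2$ gives $4\lambda>S(8+3S)$ and $B<(1+S)(8+3S)$. This proves the claim.

Now suppose that $Q(w)\Phi=0$. The lattice $\Lambda=\alpha+(2\pi/L)\mathbb Z$ contains $-\beta$, and the functions $e^{ikx}$ with $k\in\Lambda$ form an orthogonal basis. For $\hat f(k)=\int_0^Le^{-ikx}f\,dx$, integration by parts gives
\[
\widehat{pf}(k)=k\hat f(k)+i\left[f(0)-e^{-i\alpha L}f(L)\right],\qquad k\in\Lambda .
\]
The boundary term is independent of $k$, and it vanishes for $f=\Phi$, $p^2\Phi$ and $p^4\Phi$. Transforming $q(p)\Phi=0$ therefore shows that $q\hat\Phi$ agrees on $\Lambda$ with an even polynomial of degree at most four. This polynomial vanishes at $\alpha$ and $-\beta$, so it equals $JE$ for some constant $J$. Thus $\hat\Phi=JN/R$ on $\Lambda\setminus\{\alpha,-\beta\}$, and $E\hat\Phi=JEN/R$ on all of $\Lambda$.

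Let $Z=E(p)\Phi$. Then $\hat Z$ differs from $E\hat\Phi$ by a polynomial, and $\hat Z\to0$ as $|k|\to\infty$. By (\ref{eq:division}), $\hat Z=JG/R$, which is summable. The boundary conditions give $Z(0)=Z(L)=0$, so the Fourier series of $Z$ converges to zero at $x=0$:
\[
J\sum_{k\in\Lambda}\frac{G(k)}{R(k)}=0 .
\]
Every term of the sum is positive, so $J=0$. Then $\Phi$ is a combination of $e^{i\alpha x}$ and $e^{-i\beta x}$. Since $\alpha\ne\beta$, the conditions $\Phi(0)=\Phi''(0)=0$ force $\Phi=0$.
\end{proof}

\begin{lemma}\label{lem:expand}
For fixed $n$ and $v$, as $L\to\infty$,
\begin{equation}\label{eq:wexp}
w_n=W_n-4v\gamma\left[(1+v)^{5/2}-(1-v)^{5/2}\right]\frac{k_n^3}{L}+\mathcal O(L^{-5}).
\end{equation}
\end{lemma}

\begin{proof}
For small $w>0$, the non-real roots of $q$ are
\[
z_+=-\tfrac12\alpha+i\sqrt{1+v+\tfrac34\alpha^2},\qquad z_-=\tfrac12\beta+i\sqrt{1-v+\tfrac34\beta^2},
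\]
and their conjugates. All six roots continue analytically to a neighbourhood of $w=0$. For $w=[(1-v^2)n\pi+\zeta]/L$ with $\zeta$ in a small fixed disc, the sets $\{z_+^*,z_-^*,-\beta\}$ and $\{z_+^*,z_-^*,\alpha\}$ dominate (\ref{eq:exact}). All other terms are exponentially smaller. Taking the ratio of the two dominant terms, the quantization condition becomes
\[
e^{iL(\alpha+\beta)+2i\delta}=1+\mathcal O(e^{-cL}),\qquad
\delta=\sum_\pm\arg\frac{z_\pm^2-\beta^2}{z_\pm^2-\alpha^2},
\]
where $c>0$ and $\delta$ is continued from real $w$. Expanding at small $w$,
\[
\delta=(\beta^2-\alpha^2)\left[\frac{\beta}{(1-v)^{3/2}}-\frac{\alpha}{(1+v)^{3/2}}\right]+\mathcal O(w^4),
\qquad \frac{d(\alpha+\beta)}{dw}=2\gamma^2+\mathcal O(w^2).
\]
By Rouch\'e's theorem the disc contains an eigenfrequency, equal to $W_n-\delta(W_n)/(\gamma^2L)+\mathcal O(L^{-5})$. Inserting $\alpha\approx(1-v)k_n$ and $\beta\approx(1+v)k_n$ gives the right side of (\ref{eq:wexp}).

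This produces $n$ distinct eigenfrequencies, near $(1-v^2)k_1,\dots,(1-v^2)k_n$. Theorem~\ref{thm:general} gives $w_{n+1}>(1-v^2)k_{n+1}$, so they are $w_1,\dots,w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The functions $w_n$ and $W_j$ are continuous on the connected set $0<v<1$, $L>0$. By Lemma~\ref{lem:nocross} they never meet, and Lemma~\ref{lem:expand} gives $W_{n-1}<w_n<W_n$ for large $L$. This ordering therefore holds everywhere. The upper bound in (\ref{eq:sharp}) follows from (\ref{eq:W}) and $\theta<v$.

Theorem~\ref{thm:general} gives $1<C_n\le1+(v+v^2)/k_n^2$, which proves the lower bound and the limit $L_0\to0$. Finally, (\ref{eq:expansion}) follows from (\ref{eq:W}) and (\ref{eq:wexp}), since $\theta=v+\mathcal O(L^{-2})$.
\end{proof}

\section{Proof of gyroscopic stability}\label{app:stable}

Assume the hypotheses of Theorem~\ref{thm:stable}. Write $m=2n+1$, $v=\chi v_m$ and $w=v_m/5$. Then $k_j=2j/\sqrt{m^2+1}$, so $k_n^2=1-v_m$ and $k_{n+1}^2=1+v_m$. Hence modes $n$ and $n+1$ are slow.

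For $j\ge n+2$ we have $k_j^2-1\ge(3+4/m)v_m$. For $j\le n-1$, which requires $m\ge5$, we have $1-k_j^2\ge(3-4/m)v_m$. All of these modes are therefore fast, and they satisfy
\begin{equation}\label{eq:fast}
|F(k_j)|\ge\tfrac{11}{5}v_mk_j,\qquad |F(k_j)|\ge\tfrac45v_m .
\end{equation}
The second inequality follows from the first if $k_j\ge4/11$. Otherwise it follows from $k_j\ge k_1>v_m$ and $1-k_j^2>4/5$.

\begin{lemma}\label{lem:coercive}
Let $e=(e_n-ie_{n+1})/\sqrt2$. There is a $c>0$ such that $Q(w)[u]\ge c\|F(p)u\|^2$ for all $u$ orthogonal to $e^*$.
\end{lemma}

\begin{proof}
Write $u=\mu e+f$, where $f$ contains only fast modes, and put $X=v_m|\mu|$ and $Y=\|F(p)f\|$. Direct calculation gives $K[e]=v_m^2-v^2$ and
\[
\langle e,pe\rangle=\frac{m^2-1}{mL}\ge\frac{16}{3\pi\sqrt{10}}>\frac12 .
\]
For $1<\chi\le1.04$, it follows that
\[
Q(w)[\mu e]\ge\left(1-\chi^2+\tfrac{\chi}{5}-\tfrac1{25}\right)X^2\ge0.08\,X^2 .
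\]
By (\ref{eq:form}) and (\ref{eq:fast}),
\[
Q(w)[f]\ge\left[1-\left(\tfrac14+\tfrac{5\chi}{11}\right)^2\right]Y^2\ge0.47\,Y^2 .
\]
The cross term has modulus at most $4vw|\mu|\,\|pf\|\le\frac{4\chi}{11}XY\le0.38\,XY$. Since $0.38^2<4(0.08)(0.47)$, the total is positive definite in $(X,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\phi$ be a smooth real solution, so that $\ddot\phi=-2v\di_x\dot\phi-K\phi$. For any real $\eta$ in the form domain of $K$,
\[
Q(w)[\dot\phi-i\eta]=K[\dot\phi]+K[\eta]-w^2\|\dot\phi\|^2-w^2\|\eta\|^2+4vw\langle\eta,\di_x\dot\phi\rangle .
\]
Adding $\|\ddot\phi+w\eta\|^2$ and using the equation of motion gives
\begin{equation}\label{eq:lyap}
2H[\dot\phi]-2w^2H[\phi]=\|\ddot\phi+w\eta\|^2+Q(w)[\dot\phi-i\eta]-K[\eta-w\phi].
\end{equation}
The left side is conserved, since $\dot\phi$ is also a solution.

At each time take $\eta=w\phi+\xi$, where $\xi$ is the real combination of $e_n$ and $e_{n+1}$ that makes $\dot\phi-i\eta$ orthogonal to $e^*$. This choice exists because $\xi\mapsto\langle e^*,\xi\rangle$ maps that real plane onto $\mathbb C$. The form $-K$ is positive definite on the plane, so by Lemma~\ref{lem:coercive} all three terms on the right of (\ref{eq:lyap}) are non-negative. It follows that $\dot\phi$, $\eta$ and $\xi$, and hence $\phi$, are bounded in the norm $\|F(p)\,\cdot\,\|$. This is equivalent to the Sobolev $H^3$ norm, since no $F(k_j)$ vanishes. A non-real eigenfrequency would give a solution that is unbounded in one direction of time.
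\end{proof}

\section{Proof of instability for long cavities}\label{app:long}

Assume the hypotheses of Theorem~\ref{thm:long}. Constants depend only on $F$ and $v$, and $y$ denotes $L\Imm w$. Say that $I$ \emph{exchanges} a root if that root belongs to exactly one of $I$ and $\cD$. Then $\Imm\theta_I$ is the sum of $|\Imm z|$ over the exchanged roots. Each root satisfies $w=vz\pm F(z)$, so $\Imm w\le C|\Imm z|$ on bounded sets. Thus, for bounded $w$,
\begin{equation}\label{eq:decay}
|e^{iL\theta_I}|\le e^{-cy},\qquad I\ne\cD .
\end{equation}

Near $w=0$, all roots are analytic in $w$. There are two \emph{soft} roots $\sigma_\pm=w/(v\pm1)+\mathcal O(w^3)$, with $\sigma_+\in\cU$ and $\sigma_-\in\cD$. For each nonzero root $r$ of $\kappa$ there is a \emph{hard} root $z_r$, with
\[
z_r(0)=r,\qquad z_r'(0)=-\frac{2vr}{\kappa'(r)},\qquad z_{-r}(w)=-z_r(-w).
\]
If $r$ is not real, one member of the pair $z_{\pm r}$ lies in $\cU$ and the other in $\cD$. If $r>0$, both lie in $\cU$ when $\kappa'(r)<0$, and both lie in $\cD$ when $\kappa'(r)>0$. Both cases occur, at the lower and upper edges of a slow band.

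The factor $z_r^2-z_{-r}^2$ has a simple zero at $w=0$, and $\sigma_+^2-\sigma_-^2$ has a double zero. No other factor $z_i^2-z_j^2$ vanishes there. So if $I$ exchanges no non-real hard root, then $r_I=\rho_Iw^{-p_I}[1+\mathcal O(w)]$ with $\rho_I\ne0$ and
\begin{equation}\label{eq:pole}
p_I=\#\{\text{real hard pairs split by }I\}-\begin{cases}0,&I\text{ splits the soft pair},\\2,&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:upper}
The upper bound in (\ref{eq:rate}) holds.
\end{lemma}

\begin{proof}
The product $\mathcal P(w)=\prod_{i\ne j}(z_i^2-z_j^2)$ is a polynomial in $w$, and it is nonzero by the above. Choose a disc $|w|<R_0$ containing its zeros and the region (\ref{eq:disc}). In this disc $|r_I|\le C/|\mathcal P|$.

Consider the domain $|w|\le R_0$, $y\ge c_2\ln L$. For large $L$, its boundary is at least $1/L$ from every zero of $\mathcal P$. By (\ref{eq:decay}), on that boundary $|h-1|\le CL^{\deg\mathcal P-cc_2}$, which is less than $1$ if $c_2$ is large. By the maximum principle, $h$ has no zero in the domain.
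\end{proof}

Let $\tau_*$ be the sum of the least value of $|z_r'(0)|$ over real hard roots in $\cU$ and the least value over those in $\cD$.

\begin{lemma}\label{lem:lower}
There are an integer $\nu\ge2$ and positive constants $A,R_1,c,\epsilon_0$ with the following property. If $0<\epsilon\le\epsilon_0$ and $L\ge A\epsilon^{-\nu}$, then for all $s$ in a subset of $[1,2]$ of measure at least $c$, there is an eigenfrequency within $R_1/L$ of
\[
w_*=\epsilon s+\frac{2i}{\tau_*L}\ln\frac1\epsilon .
\]
\end{lemma}

\begin{proof}
Put $w=w_*+\zeta/L$, with $\zeta$ in a compact set, and let $\epsilon\to0$ with $L\ge A\epsilon^{-\nu}$. Terms of (\ref{eq:h}) that exchange a non-real hard root are exponentially small in $L$. For the others, $\theta_I$ is real on the real axis and $\tau_I=\theta_I'(0)>0$. Taylor expansion about $\epsilon s$ gives
\begin{equation}\label{eq:term}
r_Ie^{iL\theta_I}=\rho_I\,s^{-p_I}\,\epsilon^{2\tau_I/\tau_*-p_I}\,e^{iL\theta_I(\epsilon s)}\,e^{i\tau_I\zeta}\,[1+o(1)] .
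\end{equation}

\emph{The dominant terms.} Suppose $I$ exchanges $j_1$ hard roots of $\cU$ and $j_2$ of $\cD$, and let $j=\min(j_1,j_2)$. Then $\tau_I\ge j\tau_*$. If $j_1=j_2$, equation (\ref{eq:pole}) gives $p_I\le2j$. Otherwise $|j_1-j_2|=1$, exactly one soft root is exchanged, and $p_I\le2j-1$. So the power of $\epsilon$ in (\ref{eq:term}) is non-negative, and it vanishes only if $\tau_I=j\tau_*$ with $j\ge1$.

The surviving terms with $j=1$ are those that exchange one minimizing hard root of $\cU$ for one of $\cD$. Call this family $\mathcal J$. Its members have $p_I=2$. Therefore
\begin{equation}\label{eq:limit}
h=1+g(s)e^{i\tau_*\zeta}+\sum_{j=2}^d g_j(s)e^{ij\tau_*\zeta}+o(1),\qquad
g(s)=s^{-2}\sum_{I\in\mathcal J}\rho_Ie^{iL\theta_I(\epsilon s)},
\end{equation}
with all coefficients uniformly bounded.

\emph{Absence of cancellation.} The functions $z_r(w)-r$, for real $r$, are distinct. If two coincided, two of the polynomials $vk\pm F(k)$ would be related by a nonzero translation of $k$, which their two leading coefficients rule out. Order these functions by their values at small $w>0$. Let $I_0\in\mathcal J$ exchange the largest minimizing root of $\cU$ for the smallest of $\cD$. For any other $I\in\mathcal J$,
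\[
\theta_{I_0}-\theta_I=\text{const}+b_Iw^{\nu_I}[1+\mathcal O(w)],\qquad b_I>0,\quad\nu_I\ge2 .
\]
Set $\nu=\max\nu_I$. One integration by parts gives $\int_1^2e^{iL(\theta_I-\theta_{I_0})(\epsilon s)}ds=\mathcal O(1/A)$. Fixing $A$ large enough, we obtain
\[
\left|\int_1^2s^2g(s)\,e^{-iL\theta_{I_0}(\epsilon s)}ds\right|\ge\tfrac12|\rho_{I_0}| .
\]
Since $g$ is bounded, there is a $c>0$ such that $|g(s)|\ge c$ on a set of measure at least $c$.

\emph{Existence of a zero.} If no $R_1$ and $\epsilon_0$ worked, there would be a sequence of parameters with $\epsilon\to0$ and $|g(s)|\ge c$ along which $h$ has no zero in discs $|\zeta|\le R$ with $R\to\infty$. Along a subsequence, (\ref{eq:limit}) converges locally uniformly to a nonconstant polynomial in $e^{i\tau_*\zeta}$ with constant term $1$. This limit has a zero, contradicting Hurwitz's theorem.
\end{proof}

Taking $\epsilon=(A/L)^{1/\nu}$ in Lemma~\ref{lem:lower} gives
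\begin{equation}\label{eq:lower}
L\Gamma\ge\frac{2}{\nu\tau_*}\ln L-\mathcal O(1),
\end{equation}
which is the lower bound in (\ref{eq:rate}). Next fix $\epsilon$ so small that $L\Imm w_*>R_1$. One eigenfrequency can serve only an interval of $s$ of length $2R_1/(\epsilon L)$. There are thus at least $c\epsilon L/(2R_1)$ growing modes. The following lemma completes the proof of Theorem~\ref{thm:long}.

\begin{lemma}
For $F=k-k^3$, we have $\gamma^2L\Gamma=\ln\cM+\mathcal O(1)$.
\end{lemma}

\begin{proof}
Put $a=\sqrt{1-v}$ and $b=\sqrt{1+v}$. The roots $z_{\pm a},\sigma_-$ solve $w=k^3-a^2k$, and the roots $z_{\pm b},\sigma_+$ solve $w=b^2k-k^3$. Hence $\cU=\{z_{\pm a},\sigma_+\}$, $\cD=\{z_{\pm b},\sigma_-\}$, and
\[
\tau_*=\frac1{2a^2}+\frac1{2b^2}=\gamma^2 .
\]
The second derivatives $z_{\pm a}''(0)$ are opposite and nonzero, as are $z_{\pm b}''(0)$, so $\nu=2$.

\emph{Behaviour near $w=0$.} By (\ref{eq:pole}), $r_I$ has a pole only for the eight sets $I=\{z_{\varepsilon a},z_{\varepsilon'b},\sigma_\mp\}$, where $\varepsilon,\varepsilon'=\pm1$. Up to relative errors $\mathcal O(w^2)$,
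\[
\Pi_\cD=(2v)^4a^4b^4(\sigma_-^2-\sigma_+^2),\qquad
\Pi_I=\pm\varepsilon\varepsilon'\,\frac{4w^2}{ab}\,(2v)^2a^4b^4(\sigma_-^2-\sigma_+^2).
\]
There are no relative corrections of order $w$. Indeed $w\to-w$ interchanges $z_r^2$ and $z_{-r}^2$, so these corrections cancel between paired factors. Thus $r_I=\pm\varepsilon\varepsilon'v^2/(\gamma w^2)+\mathcal O(1)$.

Define
\[
\tilde a=\tfrac12(z_a-z_{-a})=a+\mathcal O(w^2),\quad
\tilde b=\tfrac12(z_b-z_{-b})=b+\mathcal O(w^2),\quad
\vartheta=\tfrac12(\sigma_+-\sigma_-)=\gamma^2w+\mathcal O(w^3).
\]
The roots of each cubic sum to zero. So $\theta_I=\varepsilon\tilde a+\varepsilon'\tilde b+\vartheta$ if $I$ contains $\sigma_-$, and $\theta_I$ is larger by $2\vartheta$ if $I$ contains $\sigma_+$. Summing the eight terms and using (\ref{eq:decay}), we find in a fixed half-disc $|w|\le\epsilon_1$ that
\begin{equation}\label{eq:local}
h=1-\frac{4v^2}{\gamma w^2}\sin(L\tilde a)\sin(L\tilde b)\,e^{iL\vartheta}\left(1-e^{2iL\vartheta}\right)+\mathcal O(e^{-cy}).
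\end{equation}

\emph{Upper bound.} We repeat the proof of Lemma~\ref{lem:upper} with the lower boundary at $\gamma^2y=\ln\cM+C_0$, where $C_0>0$. For large $L$, this gives $\ln L\le\gamma^2y\le3\ln L$. We treat three parts of the boundary.
\begin{enumerate}
\item For $|w|\le L^{-1/2}$, we have
\[
|\sin(L\tilde a)\sin(L\tilde b)|\le|\sin aL\,\sin bL|+CL|w|^2
\]
and $|w|\ge y/L$. The second term of (\ref{eq:local}) is therefore at most $C\cM e^{-\gamma^2y}=Ce^{-C_0}$ in modulus.

\item For $L^{-1/2}\le|w|\le\epsilon_1$, each of the eight terms is at most $Ce^{-\gamma^2y}e^{Cy|w|}/|w|^2$. The function $e^{Cy|w|}/|w|^2$ is convex in $|w|$, and it is $\mathcal O(L)$ at both endpoints if $\epsilon_1$ is small. The bound is again $Ce^{-C_0}$.

\item For $\epsilon_1\le|w|\le R_0$, the $r_I$ are bounded. To see this, note that roots collide only at $3k^2=1\pm v$ or at $k=\pm1$. The former are real nondegenerate turning points. At the latter, two branches cross with group velocities $v\pm2$ of opposite sign. In both cases one root of $\cU$ meets one of $\cD$, so any vanishing factor of $\Pi_I$ also occurs in $\Pi_\cD$. Hence $h-1=\mathcal O(e^{-cy})$.
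\end{enumerate}
For large $L$ the constants do not depend on $C_0$. Choosing $C_0$ large makes $|h-1|<1$ on the whole boundary, so $\gamma^2L\Gamma\le\ln\cM+C_0$.

\emph{Lower bound.} It suffices to show that every sequence $L\to\infty$ has a subsequence along which $\gamma^2L\Gamma-\ln\cM$ is bounded below. If $\cM/L$ is bounded along a subsequence, this follows from (\ref{eq:lower}).

Otherwise $\cM/L\to\infty$. Put $w=(iy_0+\zeta)/L$ with $\gamma^2y_0=\ln\cM$. Then (\ref{eq:local}) becomes
\[
h=1\pm\frac{4v^2}{\gamma}\,\frac{\ln^2L}{y_0^2}\,e^{i\gamma^2\zeta}+\mathcal O(L/\cM)+o(1),
\]
locally uniformly in $\zeta$. The coefficient is bounded above and away from zero. Along a subsequence, Hurwitz's theorem gives a zero with bounded $\zeta$, so $\gamma^2L\Gamma\ge\ln\cM-\mathcal O(1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Mattingly} D.~Mattingly, Living Rev. Rel. \textbf{8}, 5 (2005).
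\bibitem{Liberati} S.~Liberati, Class. Quant. Grav. \textbf{30}, 133001 (2013).
\bibitem{KM} V.~A.~Kosteleck\'y and M.~Mewes, Phys. Rev. D \textbf{80}, 015020 (2009).
\bibitem{Mewes} M.~Mewes, Phys. Rev. D \textbf{85}, 116012 (2012).
\bibitem{Cruz} M.~B.~Cruz, E.~R.~Bezerra de Mello and A.~Mart\'in-Ruiz, arXiv:2603.07938.
\bibitem{KS} J.~G.~Kelly and S.~S.~Seahra, Phys. Rev. D \textbf{100}, 064002 (2019), arXiv:1812.06047.
\bibitem{KL} V.~A.~Kosteleck\'y and R.~Lehnert, Phys. Rev. D \textbf{63}, 065008 (2001).
\bibitem{KB} R.~Koll\'ar and R.~Bos\'ak, \emph{Index theorems for polynomial pencils}, arXiv:1212.5691.
\bibitem{BJK} J.~Bronski, M.~A.~Johnson and T.~Kapitula, \emph{An instability index theory for quadratic pencils and applications}, arXiv:1207.3764.
\bibitem{WM} J.~A.~Wickert and C.~D.~Mote, J. Appl. Mech. \textbf{57}, 738 (1990).
\bibitem{KP} L.~Kong and R.~G.~Parker, J. Sound Vib. \textbf{276}, 459 (2004).
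\bibitem{Kul} A.~G.~Kulikovskii, J. Appl. Math. Mech. \textbf{30}, 180 (1966).
\bibitem{KulShi} A.~G.~Kulikovskii and I.~S.~Shikina, Izv. Akad. Nauk Arm. SSR, Mekh. \textbf{41}, 31 (1988).
\bibitem{DdL} O.~Doar\'e and E.~de Langre, J. Fluids Struct. \textbf{16}, 1 (2002).
\bibitem{CJ} S.~Corley and T.~Jacobson, Phys. Rev. D \textbf{59}, 124011 (1999).
\bibitem{CP} A.~Coutant and R.~Parentani, Phys. Rev. D \textbf{81}, 084042 (2010).
\bibitem{Walker} J.~A.~Walker, J. Appl. Mech. \textbf{58}, 229 (1991).
\bibitem{Vasileiou} V.~Vasileiou \emph{et al.}, Phys. Rev. D \textbf{87}, 122001 (2013).
\end{thebibliography}

\end{document}
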